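\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pT}{p_{\mathrm{T}}}
\newcommand{\pTo}{p_{\mathrm{T0}}}
\newcommand{\as}{\alpha_{\mathrm{S}}}
\newcommand{\aem}{\alpha_{\mathrm{EM}}}
\newcommand{\tm}{t_{\max}}
\newcommand{\Phad}{P_{\mathrm{had}}}

\begin{document}

\title{Multiparton interactions of resolved photons\\
with exact leading-logarithmic correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present an algorithm that generates initial-state radiation and
multiparton interactions together in photon-photon and photon-hadron
collisions. We show that it reproduces the leading-logarithmic
factorised cross section for $n$ parton scatterings exactly, for every
$n$ and for unequal scales. All $\gamma\to q\bar q$ and QCD
splittings that connect different scatterings are included, yet no
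multiparton distribution has to be computed. The general algorithm
uses counter-events in dense collisions. For a target with independent
partons we give a version with unit weights and a necessary and
sufficient condition for its validity, which amounts to a sharp lower
bound on the screening parameter $\pTo$. As an application we derive
the parameter-free asymptotic $n$-parton distributions of the photon
and compare them with a product of single-parton distributions. All
results are analytic.
\end{abstract}

\section{Introduction}

A quasi-real photon can fluctuate into a system of partons, and several
of these can scatter in the same collision. Such multiparton
interactions (MPIs) contribute to particle production in
$\gamma\gamma$ collisions at e$^+$e$^-$ colliders, in photoproduction
at ep colliders and in ultra-peripheral heavy-ion collisions. The
photon is special in that part of its structure, the point-like part,
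arises from a perturbative $\gamma\to q\bar q$ splitting. The
correlations between its partons are then calculable.

The \textsc{Pythia}~8 framework of Helenius \cite{Helenius} adds this
splitting to the backward evolution \cite{Backward} of initial-state
radiation (ISR) and allows no MPIs below the scale where it occurs.
Above that scale the MPIs follow the model made for hadrons
\cite{vanZijl,Remnants}, which is built from single-parton
distributions (PDFs). The data then require different screening
parameters for $\gamma\gamma$, $\gamma$p and pp collisions; see also
Refs.~\cite{Butterworth,Comparison}. The hard process has since been
matched to showers at next-to-leading order \cite{HKM,FJK,BM}, but the
MPIs have kept their form. In the recent particle-level fit of photon
PDFs \cite{BKMN}, for example, they are generated from the full photon
PDF with a non-diffractive cross section and a matter profile taken
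from vector-meson dominance.

In QCD, $n$ scatterings are governed by $n$-parton distributions, whose
evolution contains splittings that feed two different scatterings
\cite{KUV,Kirschner,SSZ,GS}. For photons, inclusive cross sections have
been calculated at $n=2$ \cite{BS,CR,BlokSegev}. Sj\"ostrand and Skands
\cite{Interleaved} wrote these splittings as ``joined interactions''
in backward evolution and estimated their rate with model
distributions. The \textsc{dShower} program \cite{dShower} generates
them in pp collisions for $n=2$, using tabulated double-parton
distributions. The sum rules of the \textsc{Pythia} model have been
tested and improved for $n=2,3$ \cite{FG,FGS}. We are not aware of an
algorithm that reproduces the multiparton evolution for all $n$.

Here we construct such an algorithm. The hard process is evolved
backwards with ordinary PDFs, the partons emitted on the way are
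evolved forwards, and the secondary scatterings take place between
their descendants. Section~3.1 shows that this is exact for all $n$,
with correlations in both beams. Section~3.2 gives a unit-weight
version for a target with independent partons, and Section~3.3
evaluates the correlations at large scales.

Several ingredients are borrowed. The point-like photon was written as
a superposition of $q\bar q$ states in Refs.~\cite{SaS,FS}. Collisions
of explicit cascades are used in small-$x$ dipole models
\cite{DIPSY,BR}, and the relation between inclusive and exclusive MPI
cross sections is discussed in Ref.~\cite{CT}. From probability theory
we use the decomposition of a branching process along a marked line
\cite{LPP} and into surviving and dying lines \cite{AN}, Shearer's
hard-core measure \cite{Shearer}, and von Neumann's method for
sampling an alternating series \cite{vN}. The forms we need are
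derived below.

\section{Framework}

We fix the invariant mass $W$ of the photon-photon or photon-hadron
system. The photon flux and the direct processes are treated as in
Ref.~\cite{Helenius}. Secondary scatterings are QCD $2\to2$ processes
with $\pT\ge p_{\min}>0$, multiplied by the screening factor
\begin{equation}
\mathcal R=\left[\frac{\as(\pT^2+\pTo^2)}{\as(\pT^2)}\,
\frac{\pT^2}{\pT^2+\pTo^2}\right]^2 .
\label{eq:screen}
\end{equation}
Only partons with momentum fraction $x\ge x_{\min}=4p_{\min}^2/W^2$
can take part in them. Scales are measured by
$t=\ln(\mu^2/\Lambda_{\mathrm{QCD}}^2)$, with $\mu=\pT$ for a
scattering. The input scale, the scale of $p_{\min}$ and the kinematic
limit are $0<t_0\le t_{\min}<\tm$.

We use leading-order, unpolarised kernels and keep the first order in
$\aem$ for each photon. Colour and spin correlations and rescattering
are not included. The QCD kernels are restricted to
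$\epsilon<z<1-\epsilon$, both in the shower and in the evolution of
all distributions. The results hold for every $\epsilon>0$, and the
usual DGLAP equations are the limit $\epsilon\to0$.

\subsection{Photon beam}

A parton is labelled by its flavour, momentum fraction and transverse
position, $\xi=(a,x,\mathbf b)$. Integrals over $\xi$ include a
flavour sum. A splitting produces the daughters
\begin{equation}
\xi'=\bigl(a',\,zx,\,\mathbf b+(1-z)\mathbf y\bigr),\qquad
\xi''=\bigl(a'',\,(1-z)x,\,\mathbf b-z\mathbf y\bigr)
\label{eq:daughters}
\end{equation}
with the kernel
\begin{equation}
K_t(\xi;\xi',\xi'')\,\dd\xi'\dd\xi''
=\frac{\as(t)}{2\pi}P_{a\to a'a''}(z)\,\dd z\;\nu_t(\dd^2\mathbf y).
\label{eq:K}
\end{equation}
Here $P_{a\to a'a''}(z)=P_{a\to a''a'}(1-z)$, and the sum over $a''$
is the real-emission DGLAP kernel $P_{a'a}(z)$. The separation has a
normalised distribution $\nu_t$ that is even in $\mathbf y$, so $K$ is
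symmetric in the daughters. The total splitting rate and the Sudakov
factor are
\begin{equation}
\Gamma_a(t)=\frac12\int\dd\xi'\dd\xi''\,K_t(\xi;\xi',\xi''),\qquad
\Delta_a(t,t')=\exp\Bigl[-\int_t^{t'}\dd\tau\,\Gamma_a(\tau)\Bigr].
\end{equation}
Our results hold for any $\nu_t$. The natural choice is
$|\mathbf y|\propto1/\mu$ with uniform azimuth $\varphi$. Then
$\dd t\,\dd\varphi/2\pi=\dd^2\mathbf y/(\pi\mathbf y^2)$, which is the
known short-distance form of a splitting \cite{DOS,DGS}.

The photon splitting is described by a source $S_2(\xi',\xi'')$. It is
Eq.~(\ref{eq:K}) for a parent at $x=1$, $\mathbf b=0$, with
$(a',a'')=(q,\bar q)$ or $(\bar q,q)$, and with $\as P/2\pi$ replaced
by
\begin{equation}
k_q(z)=k_{\bar q}(z)=\frac{\aem}{2\pi}\,3e_q^2\,[z^2+(1-z)^2].
\end{equation}
We set $k_g=0$, $S_1=\int\dd\xi''S_2$ and $S_n=0$ for $n\ge3$. The
total rate of photon splittings is
$\kappa=\frac12\int S_2=(\aem/\pi)\sum_qe_q^2$. At equal scales the
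$n$-parton distributions $F_n(\xi_1,\dots,\xi_n;t)$ obey
\begin{align}
\frac{\partial F_n}{\partial t}
={}&\sum_i\Bigl[\int\dd\xi\,\dd\xi''\,K_t(\xi;\xi_i,\xi'')\,
F_n|_{\xi_i\to\xi}-\Gamma_{a_i}F_n\Bigr]\nonumber\\
&+\sum_{i<j}\int\dd\xi\,K_t(\xi;\xi_i,\xi_j)\,
F_{n-1}|_{(\xi_i,\xi_j)\to\xi}+S_n .
\label{eq:evol}
\end{align}
Integrated over positions, these are the usual multiparton equations
\cite{KUV,Kirschner,SSZ} with the photon sources added. For $n=1$ one
recovers the inhomogeneous equation for the photon PDFs \cite{DeWitt},
\begin{equation}
\Bigl(\frac{\partial}{\partial t}+\Gamma_a\Bigr)f_a(x,t)
=k_a(x)+\frac{\as}{2\pi}\sum_{c,d}\int\frac{\dd z}{z}\,
P_{c\to ad}(z)f_c(x/z,t).
\label{eq:dglap}
\end{equation}
For unequal scales all partons are evolved to the lowest scale. The
parton probed there is frozen, and the others are evolved further with
the sums in Eq.~(\ref{eq:evol}) restricted to unfrozen partons. The
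source is now absent, because the photon has already split. This is
repeated at each successive scale. A hadron beam is the case $S_n=0$.

The initial conditions are non-perturbative. We take them to be the
$n$-parton densities of a positive ensemble of parton configurations
at $t_0$, each carrying the momentum and flavour of the beam. Its total
weight is one for a hadron and $\Phad$ for the hadron-like part of a
photon. Any such ensemble is allowed. The point-like part needs no
input apart from $t_0$.

Equation~(\ref{eq:evol}) is solved by a random cascade. A \emph{seed}
is either an input configuration at $t_0$ or a $q\bar q$ pair created
at $\tau>t_0$ with weight $\frac12S_2\,\dd\tau$. Each parton then
splits independently with rate $\frac12K$. A \emph{point} of the
cascade is a parton line together with a scale at which the line
exists. Two points are \emph{unrelated} if neither lies on the path
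from the seed to the other. We claim that
\begin{equation}
F_n(\xi_1,t_1;\dots;\xi_n,t_n)=
\text{mean density of ordered $n$-tuples of mutually unrelated points},
\label{eq:rep}
\end{equation}
where point $i$ is taken at the scale $t_i$ and the mean includes the
weight of the seed.

To see this, take equal scales first, where unrelated means distinct.
In an interval $\dd t$ a tuple is lost when one of its members splits,
with rate $\sum_i\Gamma_{a_i}$. A new tuple contains one daughter of a
splitting, or both daughters, or consists of partons of a new seed. In
each case there are two ways to assign the daughters, which cancels
the factor $\frac12$. These are the three gain terms of
Eq.~(\ref{eq:evol}). Once some points are frozen, the later points
unrelated to them lie on the lines that do not descend from them.
These lines split by the same rule, so the same counting applies. A
later seed contains no frozen point and does not contribute. The two
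sides of Eq.~(\ref{eq:rep}) thus solve the same linear equations,
with bounded rates and equal initial values, and are equal.

Each splitting conserves momentum and flavour. At equal scales the
photon distributions therefore satisfy the analogues of the
Gaunt--Stirling sum rules \cite{GS} for all $n\ge1$:
\begin{equation}
\int\dd\xi_{n+1}\,x_{n+1}F_{n+1}=\Bigl(1-\sum_{i=1}^nx_i\Bigr)F_n,
\qquad
\int\dd\xi_{n+1}\,v_{n+1}F_{n+1}=-\sum_{i=1}^nv_i\,F_n ,
\label{eq:sumrules}
\end{equation}
where $v_i=\delta_{a_iq}-\delta_{a_i\bar q}$ for any flavour $q$.

\subsection{Multiple-scattering cross sections}

A scattering $s$ is specified by the incoming partons
$\xi=(a,x,\mathbf b)$ and $\eta=(\tilde a,\tilde x,\tilde{\mathbf b})$,
its scale and its final state. For given incoming partons its weight is
\begin{equation}
w(\dd s)=\phi_t(\mathbf b-\tilde{\mathbf b})\,
\dd\hat\sigma_{a\tilde a}(x\tilde xW^2).
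\end{equation}
The screened partonic cross section $\dd\hat\sigma$ is differential in
the scale and the final state. The profile $\phi_t\ge0$ is bounded and
normalised, with a width of order $1/\mu$. The inclusive cross section
for $n$ scatterings, counted as ordered $n$-tuples, is
\begin{equation}
\dd\sigma_n=\int\dd^2\mathbf B\;
F_n(\xi_1,t_1;\dots;\xi_n,t_n)\,
\tilde F_n(\eta_1,t_1;\dots;\eta_n,t_n|\mathbf B)
\prod_{i=1}^n\dd\xi_i\,\dd\eta_i\,w(\dd s_i),
\label{eq:sigman}
\end{equation}
where $\tilde F_n$ describes the second beam, centred at $\mathbf B$.
For $n=1$ this is ordinary collinear factorisation. For $n\ge2$ it is
the standard multiple-scattering formula \cite{PT,DOS}, with $\nu_t$
and $\phi_t$ regulating distances of order $1/\mu$. Some regulator is
necessary there, since that region overlaps with loop corrections to a
single scattering \cite{DGS}. We take Eq.~(\ref{eq:sigman}) as given,
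and call an algorithm \emph{exact} if it reproduces it for all $n$.

Mutually unrelated points have disjoint sets of descendants, so their
momentum fractions add up to at most one. Hence $\sigma_n=0$ for
$n>1/x_{\min}$, and all sums over the number of scatterings below are
finite. In particular, the $\sigma_n$ fix all exclusive cross sections
uniquely by inclusion and exclusion.

\section{Results}

\subsection{Multiparton interactions in $\gamma\gamma$ and $\gamma$p}

Events with a chosen hard process $s_0$ at the scale $t_h$ are
generated as follows.

\begin{enumerate}
\item Select $s_0$ with the ordinary PDFs. Draw the relative position
of its two incoming partons from $\phi_{t_h}$.

\item Evolve each incoming parton backwards. A parton $(a,x)$ is traced
to a parent $(c,x/z)$ or to the beam photon with the respective rates
\begin{equation}
\frac{\as}{2\pi}\frac{\dd z}{z}P_{c\to ad}(z)
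\frac{f_c(x/z,t)}{f_a(x,t)}
\qquad\text{and}\qquad
\frac{k_a(x)}{f_a(x,t)} .
\label{eq:back}
\end{equation}
At each splitting draw $\mathbf y$ from $\nu_t$ and use
Eq.~(\ref{eq:daughters}) to place the parent and the other daughter,
which we call a \emph{sister}. If $t_0$ is reached, draw an input
configuration with one marked parton, counting each configuration
once per parton and conditioning on the marked one having the given
$(a,x)$. Translate it so that the marked parton is at the current
position. Its other partons are also sisters.

\item Evolve every sister forwards with the rate $\frac12K$, from the
scale where it was created up to $\tm$. Lines with $x<x_{\min}$ need
not be followed.

\item Select the secondary scatterings between the sister cascades of
the two beams, as described next.
\end{enumerate}

A \emph{candidate} is a scattering between two points at the same
scale, one in a sister cascade of each beam. For fixed cascades $w$
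is a finite measure on the candidates, and we denote its total weight
by $\bar n$. Two candidates are \emph{compatible} if their points are
unrelated in both beams. Let $\chi(X)=1$ if all pairs in a set $X$ are
compatible, and $\chi(X)=0$ otherwise. Step~4 begins by drawing a
Poisson set $\Pi$ of candidates with intensity $w$. It then has two
cases.

\begin{itemize}
\item[(a)] $\bar n\le1$. Reject $\Pi$ if $\chi(\Pi)=0$. Otherwise make
trials $j=1,2,\dots$ until the first failure. In trial $j$, draw an
auxiliary candidate from $w/\bar n$ with probability $\bar n/j$. The
trial succeeds if a candidate is drawn and it is compatible with $\Pi$
and with the earlier auxiliary candidates. Accept $\Pi$, with weight
one, if the number of successes is even, and reject it otherwise. After
a rejection draw a new $\Pi$ for the same cascades.

\item[(b)] $\bar n>1$. Output each subset $T\subseteq\Pi$ as an event
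with the integer weight
\begin{equation}
c(T)=\sum_{R:\;T\subseteq R\subseteq\Pi}(-1)^{|R|-|T|}\chi(R).
\label{eq:weights}
\end{equation}
\end{itemize}
If $\chi(\Pi)=1$, case (b) also returns the single event $\Pi$ with
weight one. If $\Pi$ consists of two incompatible candidates, it
returns each of them alone with weight $+1$ and the empty set with
weight $-1$.

\medskip\noindent\textbf{Result 1.} \emph{For every $n\ge0$, the
generated inclusive cross section for $s_0$ and $n$ further
scatterings equals $\dd\sigma_{n+1}$ of Eq.~(\ref{eq:sigman}), fully
differentially. In every event of non-zero weight the scattered
partons are mutually unrelated points of a momentum- and
flavour-conserving cascade in each beam. The weights belonging to one
hard process add up to one. Case (a) needs on average at most
$\mathrm e$ attempts.}
\medskip

We first show that steps 1--3 give the correct cascades. Consider a
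cascade with one line marked at $t_h$, summed over the choice of that
line. Let the path to it start at $\tau_0$ and pass through splittings
at $\tau_1<\dots<\tau_m<\tau_{m+1}=t_h$, with flavours $a_0,\dots,a_m$
and fractions $x_j=z_jx_{j-1}$. At each splitting the path can follow
either daughter, which cancels the factor $\frac12$ in the rate. The
forward weight of the path is therefore
\begin{equation}
I\,\dd x_0\prod_{j=0}^m\Delta_{a_j}(\tau_j,\tau_{j+1})
\prod_{j=1}^m\frac{\as(\tau_j)}{2\pi}P_{a_{j-1}\to a_jd_j}(z_j)\,
\dd z_j\,\dd\tau_j\,\nu_{\tau_j}(\dd^2\mathbf y_j).
\label{eq:path}
\end{equation}
For a point-like seed
$I=k_{a_0}(x_0)\,\dd\tau_0\,\nu_{\tau_0}(\dd^2\mathbf y_0)$. For an
input seed $\tau_0=t_0$, and $I$ is $f_{a_0}(x_0,t_0)$ times the
conditional distribution of step~2. Marking the line puts no condition
on the later evolution of the sisters. They evolve independently with
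the rate $\frac12K$, as in step~3.

By Eq.~(\ref{eq:dglap}), the backward rates (\ref{eq:back}) add up to
$\Gamma_a+\partial_t\ln f_a$. The probability of no backward step
between $\tau_{j+1}$ and $\tau_j$ is thus
\begin{equation}
\Delta_{a_j}(\tau_j,\tau_{j+1})\,
\frac{f_{a_j}(x_j,\tau_j)}{f_{a_j}(x_j,\tau_{j+1})}.
\end{equation}
Multiply these probabilities by the rates (\ref{eq:back}) and by the
factor $f_{a_m}(x_m,t_h)\,\dd x_m$ from step~1. All intermediate PDFs
cancel, and the last factor is $k_{a_0}(x_0)$ or $f_{a_0}(x_0,t_0)$.
Since $\dd x_m/(z_1\cdots z_m)=\dd x_0$, the product is
Eq.~(\ref{eq:path}). This holds for each beam separately. For fixed
cascades, the relative position of the two marked partons differs from
$-\mathbf B$ by a constant. The integral over $\mathbf B$ is
therefore the normalised integral over $\phi_{t_h}$ of step~1.

The points unrelated to a marked point are precisely those of its
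sister cascades. Inserting Eq.~(\ref{eq:rep}) for both beams in
Eq.~(\ref{eq:sigman}) gives, for any test function $O$,
\begin{equation}
\int\dd\sigma_{n+1}\,O=\int\dd\sigma_1(s_0)\,
\Bigl\langle\int\chi(\{s_1,\dots,s_n\})\,O(s_0,\dots,s_n)
\prod_{i=1}^nw(\dd s_i)\Bigr\rangle ,
\label{eq:palm}
\end{equation}
where the average is over steps 2 and 3. It remains to show that
step~4 has the inclusive densities $\chi\prod w$ for fixed cascades.

In case (a), the first $m$ trials all succeed for a compatible set $X$
with probability
\begin{equation}
q_m(X)=\frac1{m!}\int\chi(X\cup\{r_1,\dots,r_m\})
\prod_{j=1}^mw(\dd r_j).
\end{equation}
The acceptance probability is then
$V(X)=(q_0-q_1)+(q_2-q_3)+\dots=\sum_m(-1)^mq_m(X)$. This formula also
gives zero for an incompatible $X$. Collecting the terms with $l$
integrated candidates in total, we find
\begin{equation}
\sum_{k\ge0}\frac1{k!}\int V(X\cup\{r_1,\dots,r_k\})
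\prod_{j=1}^kw(\dd r_j)
=\sum_{l\ge0}q_l(X)\sum_{m=0}^l\binom lm(-1)^m=\chi(X).
\label{eq:inversion}
\end{equation}
A Poisson set has the exclusive density $\mathrm e^{-\bar n}\prod w$.
Equation~(\ref{eq:inversion}) with $X=\emptyset$ shows that an attempt
is accepted with probability $\mathrm e^{-\bar n}\ge1/\mathrm e$. The
accepted set therefore has the exclusive density $V\prod w$, and by
Eq.~(\ref{eq:inversion}) its inclusive densities are $\chi\prod w$.

In case (b), for every $X\subseteq\Pi$,
\begin{equation}
\sum_{T:\;X\subseteq T\subseteq\Pi}c(T)
=\sum_{R:\;X\subseteq R\subseteq\Pi}\chi(R)
\sum_{T:\;X\subseteq T\subseteq R}(-1)^{|R|-|T|}=\chi(X),
\end{equation}
because the inner sum vanishes unless $R=X$. Taking $X=\emptyset$
shows that the weights add up to one. A Poisson set has the inclusive
densities $\prod w$, so the weighted events have $\chi\prod w$.
Finally, $\chi(T)=0$ implies $\chi(R)=0$ for all $R\supseteq T$, so
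only compatible sets have non-zero weight. This completes the proof of
Result~1.

Step~2 uses the same backward rates as Ref.~\cite{Helenius}. The rule
that no MPIs occur below the $\gamma\to q\bar q$ scale now follows,
since no sister exists there. Joined interactions of every topology
are present, including those where several scatterings descend from
each of the two quarks. Neither a non-diffractive cross section nor a
fitted profile of the point-like photon is needed. If $s_0$ is itself
a QCD scattering, keeping only the events in which it is the hardest
one counts every collision once.

Negative weights cannot be avoided for all parameters. If $w$ is
multiplied by a constant, the mean number of secondary scatterings
required by Eq.~(\ref{eq:palm}) grows in proportion. An exact generator
with non-negative weights never produces more than $1/x_{\min}$ of
them. The condition $\bar n\le1$ is far from necessary, however, and
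case (b) becomes inefficient when many candidates are incompatible. We
next remove both drawbacks for a simpler target.

\subsection{Unit-weight events in $\gamma$p and $\gamma$A}

Suppose that the target partons are independent, as in eikonal MPI
models, so that $\tilde F_n=\prod_i\rho(\eta_i,t_i)$. This neglects
momentum conservation in the target and keeps all correlations in the
photon. One may also average over $\rho$, for instance over the nucleon
positions in a nucleus. Step~1 then selects $\rho$ and the struck
target parton $\eta_0$ with the additional weight $\rho(\eta_0,t_h)$,
and what follows applies to each $\rho$. For a function
$0\le h(s)\le1$ define
\begin{equation}
\lambda_h(\xi,t)\,\dd t=\int\dd\eta\,\rho(\eta,t)\,w(\dd s)\,h(s),
\qquad \lambda=\lambda_{h=1},
\end{equation}
where the final state is integrated at fixed $t$. We assume that the
rate $\lambda$ is bounded.

Let $\sigma_n^{\xi,t}$ be the integrand of the $\mathbf B$ integral in
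Eq.~(\ref{eq:sigman}), with the photon replaced by a single parton
$\xi$ created at the scale $t$, and let $\sigma_0^{\xi,t}=1$. We need
one auxiliary function $U(\xi,t)$, the solution of
\begin{equation}
-\frac{\partial U}{\partial t}=\lambda
+\frac12\int\dd\xi'\dd\xi''\,K_t\,\bigl(U'+U''-U'U''-U\bigr),
\qquad U(\xi,\tm)=0 .
\label{eq:U}
\end{equation}
Primes on a function mean that it is evaluated at $\xi'$ or $\xi''$,
and $U=0$ for $x<x_{\min}$.

Steps 3 and 4 are now replaced by the following. Make each sister
\emph{active} with probability $U(\xi,t)$, evaluated where it is
created. Evolve each active parton forwards with three competing rates:
\begin{equation}
\begin{array}{ll}
\lambda/U & \text{it scatters, according to $\rho\,w$, and its line ends;}\\[2pt]
\tfrac12K\,U'U''/U & \text{it splits into two active partons;}\\[2pt]
K\,U'(1-U'')/U & \text{it splits into an active $\xi'$ and an inactive $\xi''$.}
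\end{array}
\label{eq:active}
\end{equation}
Inactive partons do not scatter and need not be evolved.

\medskip\noindent\textbf{Result 2.}
\emph{(i) The $\sigma_n^{\xi,t}$ are the inclusive densities of a
probability distribution for every $\xi$ and $t$ if and only if
$U\le1$ everywhere. In that case steps 1 and 2, followed by
Eq.~(\ref{eq:active}), reproduce all $\dd\sigma_{n+1}$ with unit
weights.}

\emph{(ii) The condition holds if $N(\xi,t)=\int\dd\sigma_1^{\xi,t}\le1$
for all $\xi$ and all $t\ge t_{\min}$.}

\emph{(iii) For fixed $W$, $p_{\min}$ and $\rho$ there is a finite
$\pTo^{\mathrm{crit}}\ge0$ such that the condition holds if and only
if $\pTo\ge\pTo^{\mathrm{crit}}$.}
\medskip

Part (ii) restricts only the mean number of scatterings of one parton
resolved at or above $p_{\min}$. The mean number in the whole event
can be much larger than one.

For the proof we introduce the generating functional
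\begin{equation}
Z_h(\xi,t)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\dd\sigma_n^{\xi,t}
\prod_{i=1}^nh(s_i).
\end{equation}
It equals $\langle\prod_s[1-h(s)]\rangle$ whenever a probability
distribution with these inclusive densities exists. A point on the
initial line is related to every other point of the cascade. A set of
unrelated points is therefore either one point on that line, or the
union of two such sets, possibly empty, in the two daughter cascades.
The daughter cascades are independent. Using Eq.~(\ref{eq:rep}) and
averaging over the first splitting gives
\begin{equation}
Z_h(\xi,t)=\Delta_a(t,\tm)+\int_t^{\tm}\dd\tau\,\Delta_a(t,\tau)
\Bigl[-\lambda_h+\frac12\int K_\tau\,Z_h'Z_h''\Bigr].
\label{eq:Z}
\end{equation}
The daughters have fractions at most $(1-\epsilon)x$, and $Z_h=1$
below $x_{\min}$. Equation~(\ref{eq:Z}) thus determines $Z_h$ uniquely,
by induction over the ranges $x<x_{\min}(1-\epsilon)^{-j}$. The
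integral form of Eq.~(\ref{eq:U}) is
\begin{equation}
U(\xi,t)=\int_t^{\tm}\dd\tau\,\Delta_a(t,\tau)
\Bigl[\lambda+\frac12\int K_\tau\,(U'+U''-U'U'')\Bigr].
\label{eq:Uint}
\end{equation}
Since $\Delta_a(t,\tm)+\int\dd\tau\,\Delta_a\Gamma_a=1$, comparison
with Eq.~(\ref{eq:Z}) gives $Z_{h=1}=1-U$. If a probability
distribution exists, this is the probability of no scattering, so
$U\le1$ is necessary.

Conversely, let $U\le1$. The same induction applied to
Eq.~(\ref{eq:Uint}) gives $U\ge0$, so the rates (\ref{eq:active}) are
non-negative. By Eq.~(\ref{eq:U}) they add up to
$\Gamma_a-\partial_t\ln U$. An active parton is thus unchanged from $t$
to $\tau$ with probability $\Delta_a(t,\tau)U(\xi,\tau)/U(\xi,t)$. This
vanishes when $U$ does, at the latest at $\tm$, so every active parton
scatters or splits. Active partons have $x\ge x_{\min}$, so the process
ends after finitely many steps.

Let $Y_h$ be $U$ times the mean of $\prod_s[1-h(s)]$ over the
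scatterings generated by an active parton. Averaging over its first
step gives
\begin{equation}
Y_h(\xi,t)=\int_t^{\tm}\dd\tau\,\Delta_a(t,\tau)
\Bigl[\lambda-\lambda_h+\frac12\int K_\tau
\bigl\{Y_h'Y_h''+Y_h'(1-U'')+(1-U')Y_h''\bigr\}\Bigr].
\end{equation}
Where $U=0$ both sides vanish, since $0\le Y_h\le U$ bounds the right
side by that of Eq.~(\ref{eq:Uint}). Now add Eq.~(\ref{eq:Z}) for
$h=1$. The terms under $K$ combine to $(1-U'+Y_h')(1-U''+Y_h'')$, so
$1-U+Y_h$ solves Eq.~(\ref{eq:Z}). By uniqueness it equals $Z_h$. A
parton that is activated with probability $U$ therefore generates
exactly the densities $\sigma_n^{\xi,t}$.

By Eq.~(\ref{eq:path}), the sisters $(\xi_j,\tau_j)$ have the correct
distribution and independent cascades. Points in different sister
cascades are unrelated. The generating functional that
Eq.~(\ref{eq:sigman}) requires for the secondary scatterings is thus
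$\langle\prod_jZ_h(\xi_j,\tau_j)\rangle$, averaged over step~2. This is
what independent activation produces, which proves (i).

For (ii), note that $N$ obeys Eq.~(\ref{eq:Uint}) without the quadratic
term. Assume $0\le U\le\min(1,N)$ for all daughters. Then
Eq.~(\ref{eq:Uint}) gives $0\le U\le N$ for the parent, so $U\le1$ at
$t\ge t_{\min}$. Below $t_{\min}$ we have $\lambda=0$ and
$U'+U''-U'U''\le1$, so
\begin{equation}
U(\xi,t)\le\Delta_a(t,t_{\min})\,U(\xi,t_{\min})
+1-\Delta_a(t,t_{\min})\le1 .
\end{equation}
Induction in $x$ completes the argument.

For (iii), raising $\pTo$ multiplies $w$ by a factor $0\le h(s)\le1$,
by Eq.~(\ref{eq:screen}). The new value of $1-U$ is the old $Z_h$. If
the condition held before, this is the mean of a non-negative quantity,
so the condition still holds. Each $U(\xi,t)$ is a finite sum of
integrals that are continuous in $\pTo$, so the allowed set is closed.
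As $\pTo\to\infty$, $\lambda$ tends to zero uniformly, and
$N\le(\tm-t_0)\sup\lambda/x_{\min}$. By (ii) the allowed set is not
empty. It is therefore a closed half-line, which completes the proof.

\subsection{Parton correlations in the photon}

We finally determine the size of the correlations that these
algorithms include. Take equal scales and integrate over positions,
which is the form in which $F_n$ enters Eq.~(\ref{eq:sigman}) when the
target density varies slowly across the photon. We use a fixed number
$n_f$ of flavours and $\as/2\pi=1/(\beta t)$, with $\beta=11/2-n_f/3$.

A pair created at $\tau$ evolves over the length
$r=\beta^{-1}\ln(t/\tau)$. Let $C_n(r)$ be its $n$-parton density,
averaged over the normalised seed distribution. Seeds are uniform in
$\tau=t\,\mathrm e^{-\beta r}$, so the point-like part of $F_n$ is
$\kappa t\int_0^{r_0}\dd r\,\beta\mathrm e^{-\beta r}C_n(r)$, where
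$\mathrm e^{-\beta r_0}=t_0/t$.

\medskip\noindent\textbf{Result 3.} \emph{For every $n$ and every
function $O$ of the flavours and momentum fractions with
$|O|\le x_1\cdots x_n$,}
\begin{equation}
\Bigl|\int O\,\bigl(F_n-\kappa t\,F_n^{\mathrm{as}}\bigr)\Bigr|
\le\Phad+\kappa t_0,\qquad
F_n^{\mathrm{as}}=\int_0^\infty\dd r\,\beta\,\mathrm e^{-\beta r}C_n(r).
\label{eq:asym}
\end{equation}

Indeed, in any cascade the sum of $x_1\cdots x_n$ over distinct partons
is at most $(\sum x)^n=1$. The hadron-like part thus contributes at
most $\Phad$, and the range $r>r_0$ at most
$\kappa t\,\mathrm e^{-\beta r_0}=\kappa t_0$. The leading term grows
with $t$ and is independent of the input. For $n=1$ it is Witten's
asymptotic solution \cite{Witten}.

We compare this with the product ansatz
\begin{equation}
F^{\mathrm{prod}}_{ab}(x_1,x_2)=\frac{c_0}{1-x_1}\,f_a(x_1)\,
f_b\Bigl(\frac{x_2}{1-x_1}\Bigr).
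\label{eq:prod}
\end{equation}
The constant $c_0$ is independent of the scale when the MPI rate is a
jet cross section divided by a non-diffractive cross section.
Generators add refinements such as companion quarks \cite{Remnants},
so the statements below concern Eq.~(\ref{eq:prod}) and not a
particular program.

The partons of the photon carry the total momentum
$\Phad+\kappa(t-t_0)$. Integrating Eq.~(\ref{eq:prod}) and using
Eq.~(\ref{eq:sumrules}) gives, for every $a$ and $x_1$,
\begin{equation}
\frac{\sum_b\int\dd x_2\,x_2F^{\mathrm{prod}}_{ab}}
{\sum_b\int\dd x_2\,x_2F_{ab}}=c_0\,[\Phad+\kappa(t-t_0)].
\label{eq:fail}
\end{equation}
The ansatz is thus wrong by a factor that grows logarithmically. No
fixed $\pTo$ compensates for this, since $\mathcal R\to1$ at large
$\pT$.

Differences remain if $c_0$ is adjusted at every scale to make
Eq.~(\ref{eq:fail}) equal to one. Take $n_f=4$, so that $\beta=25/6$,
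and let $\epsilon\to0$. Denote by $g_j$, $u_j$ and $\Sigma_j$ the
moments $\int\dd x\,x^{j-1}F_1^{\mathrm{as}}$ for gluons, u quarks and
the quark singlet. Inserting $F_n=\kappa tF_n^{\mathrm{as}}$ in
Eq.~(\ref{eq:evol}) and using $\Sigma_2+g_2=1$ gives
\begin{gather}
(\beta+\tfrac{28}9)g_2=\tfrac{16}9,\qquad
(\beta+\tfrac{16}9)u_2=\tfrac16g_2+\tfrac56,\qquad
(\beta+\tfrac{83}{15})g_3=\tfrac79\Sigma_3,\nonumber\\
(\beta+\tfrac{25}9)\Sigma_3=\tfrac{14}{15}g_3+\tfrac{35}{12},\qquad
(\beta+\tfrac{25}9)u_3=\tfrac7{60}g_3+\tfrac7{12}.
\end{gather}
Hence $g_2=0.2443$, $u_2=0.1470$, $g_3=0.03404$ and $u_3=0.08457$.

Next let $M_{ab}=\int\dd x_1\dd x_2\,x_1x_2F^{\mathrm{as}}_{ab}$. The
splitting terms involve $\int\dd z\,z(1-z)P(z)$, which is $21/5$ for
$g\to gg$, $1$ for $q\to qg$ and $1/20$ for $g\to q\bar q$. The photon
source contributes $(\beta/\kappa)\int\dd z\,z(1-z)k_u(z)=1/4$.
Eliminating the quark singlet with Eq.~(\ref{eq:sumrules}), we obtain
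\begin{align}
(\beta+\tfrac{56}9)M_{gg}&=\tfrac{32}9(g_2-g_3)+\tfrac{21}5g_3,
\nonumber\\
(\beta+\tfrac{44}9)M_{ug}&=\tfrac16M_{gg}+\tfrac{16}9(u_2-u_3)+u_3,
\nonumber\\
(\beta+\tfrac{32}9)M_{uu}&=\tfrac13M_{ug},\nonumber\\
(\beta+\tfrac{32}9)M_{u\bar u}&=\tfrac13M_{ug}+\tfrac1{20}g_3+\tfrac14 .
\end{align}
The adjusted ansatz gives instead $(g_2-g_3)g_2$ for $gg$, and
$(u_2-u_3)u_2$ for both $uu$ and $u\bar u$. Table~\ref{tab:moments}
compares the two. The correlations are large for quarks and are not
small for gluons.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & $gg$ & $u\bar u$ & $uu$\\
\hline
Exact evolution & 0.0857 & 0.0336 & 0.00100\\
Adjusted product ansatz & 0.0514 & 0.00918 & 0.00918\\
Ratio & 1.67 & 3.66 & 0.109\\
\hline
\end{tabular}
\caption{Asymptotic two-parton moments $M_{ab}$ of the photon for four
flavours.}
\label{tab:moments}
\end{table}

\section{Summary}

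We have constructed a joint description of ISR and MPIs for resolved
photons that reproduces the leading-logarithmic cross section for any
number of scatterings. It applies to photon-photon and photon-hadron
collisions. Beyond the ordinary PDFs it needs only a model of the
hadron-like state at the input scale and a short-distance regulator.
For a target with independent partons, unit weights are obtained when
the solution of Eq.~(\ref{eq:U}) does not exceed one. Otherwise the
factorised cross sections assign a negative probability to some parton
not scattering. We have also obtained the asymptotic $n$-parton
distributions of the photon and shown that a product of PDFs fails to
describe them.

The algorithms have not been implemented, and we make no claim about
agreement with data or about the numerical value of
$\pTo^{\mathrm{crit}}$. They determine the scatterings and their
splitting histories. Recoil, colour flow, final-state radiation and
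hadronization must be supplied by a generator. An implementation would
show how much of the difference between the $\pTo$ values tuned for
$\gamma\gamma$, $\gamma$p and pp collisions \cite{Helenius} is due to
the parton correlations in the photon.

\end{document}
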